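# Commuting limits for the Langevin equation in a periodic potential: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Pavliotis showed that, for the one-dimensional Langevin equation with a periodic potential, the diffusive limit commutes with the small friction limit and with the large friction limit. We give a short proof of a stronger statement: the limits can be taken simultaneously, at any relative speed and from any initial condition. This includes the intermediate scalings that they left open. An explicit decomposition of the velocity and a forward–backward martingale inequality replace all estimates on the hypoelliptic resolvent.

## 1 Introduction and Main Results

A particle that moves in a potential $V$ and exchanges energy with a heat bath at inverse temperature $\beta$ is commonly described by the Langevin equation

$$\ddot q=-V'(q)-\gamma\dot q+\sqrt{2\gamma\beta^{-1}}\,\xi(t), \tag{1.1}$$

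where $\gamma>0$ is the friction and $\xi$ is white noise; see [Ris84] for the physical background. In this paper $q$ is one-dimensional and $V$ is smooth with period $1$. We write $p=\dot q$ and $H=p^2/2+V(q)$. The probability measure $\mu=Z_\beta^{-1}e^{-\beta H}dq\,dp$ is invariant for $(q,p)$ on the cylinder $\mathbf T\times\mathbb R$.

Three scaling limits of (1.1) are classical. For fixed $\gamma$, the process $\varepsilon q(t/\varepsilon^2)$ converges to a Brownian motion with some diffusion coefficient $D_\gamma$ [HP04]. As $\gamma\to\infty$, the process $q(\gamma t)$ converges to the solution of the Smoluchowski equation [Nel67]. As $\gamma\to0$, the energy at time $t/\gamma$ converges to a Freidlin–Wentzell diffusion on a graph [FW99].

Hairer and Pavliotis [HP08] proved that the first of these limits commutes with each of the other two. With $E_0=\max V$ and $S(z)=\int_0^1\sqrt{2(z-V(q))}\,dq$, the resulting diffusion coefficients are

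$$D^*=\frac{2}{\beta Z_\beta}\int_{E_0}^\infty\frac{e^{-\beta z}}{S(z)}\,dz,\qquad \bar D=\frac1{\beta Z\widehat Z}, \tag{1.2}$$

where $Z=\int_0^1e^{-\beta V}dq$ and $\widehat Z=\int_0^1e^{\beta V}dq$.

For small friction, their proof treats the two orders separately. In one order, it applies the Kipnis–Varadhan theorem [KV86] to the diffusion on the graph and solves a variational problem there. In the other, it passes to the limit in a Poisson equation, using the graph limit and a hypocoercive bound that is uniform in $\gamma$. Later approaches to hypocoercivity [DMS15, BFLS22] give that bound more quickly, but we know of no proof that does without it.

We treat both orders at once by proving a joint limit. Weak convergence always refers to $C([0,T],\mathbb R)$ for every $T>0$, and $W$ is a standard Brownian motion.

**Theorem 1.1.** *Let $V$ be smooth and periodic, and let $(q(0),p(0))$ have any fixed law and be independent of the noise.*

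*(i) As $(\varepsilon,\gamma)\to(0,0)$, the process $\varepsilon\gamma\,q(t/(\gamma\varepsilon^2))$ converges weakly to $\sqrt{2D^*}\,W$.*

*(ii) As $(\varepsilon,\gamma)\to(0,\infty)$, the process $\varepsilon\,q(\gamma t/\varepsilon^2)$ converges weakly to $\sqrt{2\bar D}\,W$.*

The main theorem of [HP08] follows.

**Corollary 1.2** ([HP08, Theorem 1.1]). *The process in (i) converges weakly to $\sqrt{2D^*}\,W$ under both $\lim_{\varepsilon\to0}\lim_{\gamma\to0}$ and $\lim_{\gamma\to0}\lim_{\varepsilon\to0}$. The process in (ii) converges weakly to $\sqrt{2\bar D}\,W$ under both $\lim_{\varepsilon\to0}\lim_{\gamma\to\infty}$ and $\lim_{\gamma\to\infty}\lim_{\varepsilon\to0}$. In particular, $\gamma D_\gamma$ tends to $D^*$ as $\gamma\to0$ and to $\bar D$ as $\gamma\to\infty$.*

The three classical limits play no part in the proof of Theorem 1.1. We quote them, as [HP08] does, but only to know that the inner limits in the corollary exist. The graph limit of [FW99] is a theorem about generic $V$. For any other smooth $V$, the inner limit $\gamma\to0$ can be taken along any convergent subsequence; see Section 5.

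**Remark 1.3.** The choice $\varepsilon=\gamma^\alpha$ in (i) gives the convergence of $\gamma^{1+\alpha}q(t/\gamma^{1+2\alpha})$ for every $\alpha>0$. Theorem 1.2 of [HP08] obtains this for $\alpha>1/2$ and a stationary start. Smaller exponents and deterministic initial conditions are left open there, in Remarks 1.3 and 1.4.

**Remark 1.4.** The large friction process is printed as $\varepsilon q(t/(\gamma\varepsilon^2))$ in [HP08, Theorem 1.1]. This is a misprint. Since $D_\gamma\sim\bar D/\gamma$, time has to be multiplied by $\gamma$, as it is in Remark 1.5 of that paper.

For the proofs we use the process $X_t=(q_t,p_t)=(q(t/\gamma),p(t/\gamma))$, which solves

$$dq_t=\gamma^{-1}p_t\,dt,\qquad dp_t=-\gamma^{-1}V'(q_t)\,dt-p_t\,dt+\sqrt{2/\beta}\,dW_t. \tag{1.3}$$

Its generator is

$$L_\gamma=\gamma^{-1}\mathcal A-\mathcal B\partial_p,\qquad \mathcal A=p\partial_q-V'\partial_p,\qquad \mathcal Bh=ph-\beta^{-1}\partial_ph .$$

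For a function $f$ on the cylinder, set

$$I_f(t)=\varepsilon\int_0^{t/\varepsilon^2}f(X_s)\,ds,\qquad M_f(t)=\varepsilon\sqrt{2/\beta}\int_0^{t/\varepsilon^2}f(X_s)\,dW_s,$$

and $[f](t)=f(X_{t/\varepsilon^2})-f(X_0)$. For smooth $f$, Itô's formula reads

$$I_{L_\gamma f}=\varepsilon[f]-M_{\partial_pf}. \tag{1.4}$$

The process in (i) equals $\varepsilon\gamma q(0)+I_p$. So does the process in (ii), once $\varepsilon/\gamma$ is renamed $\varepsilon$. We therefore study $I_p$ along a sequence of parameters with $\varepsilon\le1$ in one of two regimes:

$$\text{(S)}\quad \gamma\to0,\ \ \varepsilon\to0;\qquad\qquad\text{(L)}\quad\gamma\to\infty,\ \ \varepsilon\gamma\to0 .$$

Let $\|f\|$ be the norm in $L^2(\mu)$. For a process $Y$, let $\|Y\|_T^2=\mathbf E_\mu\sup_{t\le T}|Y(t)|^2$, where the subscript of $\mathbf E$ or $\mathbf P$ indicates the initial condition. Constants may depend on $V$, $\beta$ and $T$, but never on $\varepsilon$ or $\gamma$. Doob's inequality gives $\|M_f\|_T\le C\|f\|$. The other estimates that we need are the following.

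**Proposition 1.5.**

*(a) If $h$ is smooth, and $h$ and its derivatives grow at most polynomially, then $\|I_{\mathcal Bh}\|_T\le C\|h\|$.*

*(b) If $u\in C_c^\infty(\mathbf T\times\mathbb R)$, then $\|I_{\mathcal Au}\|_T\le C_u\gamma$.*

*(c) If $f\in L^2(\mu)$, then $\|\varepsilon I_f(t)-t\int f\,d\mu\|_T\to0$ in both regimes.*

In each regime we shall exhibit a bounded function $g$, independent of $\varepsilon$ and $\gamma$, such that

$$\|g\|^2=\beta D\qquad\text{and}\qquad\|I_p-M_g\|_T\to0, \tag{1.5}$$

where $D=D^*$ in (S) and $D=\bar D$ in (L). To see why this is useful, put

$$R(t)=\bigl(I_p(t)-M_g(t),\ \varepsilon I_{g^2}(t)-t\|g\|^2\bigr),\qquad \Delta_T=\sup_{t\le T}|R(t)|.$$

Suppose that $\Delta_T\to0$ in probability for every $T$. The quadratic variation of $M_g$ is $2\beta^{-1}\varepsilon I_{g^2}$, and it then tends to $2Dt$. Continuous martingales started at $0$ whose quadratic variations tend to $2Dt$ in probability converge weakly to $\sqrt{2D}\,W$ [EK86, Theorem 7.1.4]. Hence so does $I_p$.

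By Proposition 1.5(c), the relations (1.5) thus prove Theorem 1.1 for a stationary start. For other initial laws, it remains only to show that $\Delta_T$ still tends to $0$.

Several ingredients are borrowed. Proposition 1.5(a) is the forward–backward martingale inequality of Lyons and Zheng [LZ88], in the non-reversible form found in [Wu99, KLO12]. It has been applied to averaging problems in [LLO17, Pep17]. Splitting a velocity along the symmetric and antisymmetric parts of the generator is in the spirit of [FP94, KLO12]. Our correctors come from the formal expansions in [Ris84, PV08]. The one for small friction also serves as a test function in [HP08, Proposition 4.1] and as a control variate in [PSV23]. What we add is the exact identity (2.2), whose remainder is controlled by (a) uniformly in both parameters, and the path-crossing argument of Section 4, a variant of a familiar device for planar diffusions.

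We establish (1.5) in Section 2 for small friction and in Section 3 for large friction. Section 4 removes the stationarity assumption, and Section 5 deduces Corollary 1.2. Section 6, which does not rely on Sections 2–5, proves Proposition 1.5.

## 2 The Small Friction Regime: the $\gamma\to0$ Case

Translate $q$ so that $V(0)=E_0$. The set $\{H>E_0\}$ has two components, according to the sign of $p$. On each of them we use the coordinates $(q,z)$ with $z=H$, in which

$$\mathcal A=p\,\partial_q,\qquad \partial_p=p\,\partial_z,\qquad \mathcal B=p\,(1-\beta^{-1}\partial_z),\qquad S(z)=\int_0^1|p|\,dq. \tag{2.1}$$

Define

$$g=\frac{|p|}{S(H)}\,\mathbf 1_{\{H>E_0\}} .$$

This function is bounded. Indeed, if $V$ is constant then $g\le1$. Otherwise $S\ge S(E_0)>0$, and $g\to1$ as $|p|\to\infty$. Since $dq\,dp=|p|^{-1}dq\,dz$,

$$\|g\|^2=\frac2{Z_\beta}\int_{E_0}^\infty\frac{e^{-\beta z}}{S(z)^2}\int_0^1|p|\,dq\,dz=\beta D^*.$$

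We first record which functions can be integrated along the Hamiltonian flow.

**Lemma 2.1.** *Let $k$ be smooth, with compact support disjoint from $\{H=E_0\}$. Suppose that $k$ is a function of $H$ on $\{H<E_0\}$, and that $\int_0^1k(q,z)\,dq=0$ on both components of $\{H>E_0\}$. Then $pk=\mathcal Au$ for some $u\in C_c^\infty(\mathbf T\times\mathbb R)$.*

*Proof.* The set $\{H<E_0\}$ does not meet $\{q=0\}$, so $q\in(0,1)$ is a smooth function on it, and we take $u=qk$ there. On $\{H>E_0\}$ we take $u(q,z)=\int_0^qk(s,z)\,ds$, which is periodic in $q$. In both cases $\mathcal Au=pk$. Finally, $u$ vanishes when $H$ is large or close to $E_0$. ∎

The next lemma is the key step.

**Lemma 2.2.** *Let $\eta\in C_c^\infty(\mathbb R\setminus\{E_0\})$. There are a bounded smooth function $\phi$ and a function $u\in C_c^\infty(\mathbf T\times\mathbb R)$, both independent of $\gamma$, such that $\partial_p\phi=\eta(H)g$ and*

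$$p=-L_\gamma\phi+\mathcal Au+\mathcal B\bigl(1-\eta(H)\bigr). \tag{2.2}$$

*Proof.* Let $\phi=\operatorname{sgn}(p)\int_{E_0}^H\eta(z)S(z)^{-1}dz$ on $\{H>E_0\}$, and $\phi=0$ elsewhere. Then $\phi$ is smooth and bounded, $\mathcal A\phi=0$, and $\partial_p\phi=\eta(H)g$. Since $p=\mathcal B1$, we have

$$p=\mathcal B\bigl(\eta(H)g\bigr)+\mathcal B\bigl(\eta(H)(1-g)\bigr)+\mathcal B\bigl(1-\eta(H)\bigr).$$

The first term is $-L_\gamma\phi$. The second is $pk$, where $k=(\eta-\beta^{-1}\eta')(H)$ on $\{H<E_0\}$ and

$$k=(1-\beta^{-1}\partial_z)\bigl(\eta(z)(1-g)\bigr)\qquad\text{on }\{H>E_0\}.$$

By (2.1), $\int_0^1(1-g)\,dq=0$ for every $z>E_0$. The same is therefore true of $k$, and Lemma 2.1 applies. ∎

*Proof of (1.5) in regime (S).* By (2.2) and (1.4),

$$I_p-M_g=-\varepsilon[\phi]+I_{\mathcal Au}+I_{\mathcal B(1-\eta(H))}-M_{(1-\eta(H))g}.$$

Proposition 1.5(a), (b) and the boundedness of $\phi$ and $g$ give

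$$\|I_p-M_g\|_T\le C_\eta(\varepsilon+\gamma)+C\,\|1-\eta(H)\|,$$

with $C$ independent of $\eta$. The first term tends to $0$. The set $\{H=E_0\}$ has at most two points above each $q$, so it is $\mu$-null. The second term can therefore be made arbitrarily small by the choice of $\eta$. ∎

## 3 The Large Friction Regime: the $\gamma\to\infty$ Case

Here we take $g(q)=e^{\beta V(q)}/\widehat Z$, so that $\|g\|^2=1/(Z\widehat Z)=\beta\bar D$.

*Proof of (1.5) in regime (L).* Let $\chi$ be a periodic function with $\chi'=g-1$, and let $\phi=\gamma\chi+pg$. Then $\partial_p\phi=g$. Using $g'=\beta V'g$, we find

$$L_\gamma\phi=p(g-1)+\gamma^{-1}(p^2g'-V'g)-pg=-p+\gamma^{-1}\mathcal B(pg').$$

By (1.4),

$$I_p-M_g=-\varepsilon\gamma[\chi]-\varepsilon[pg]+\gamma^{-1}I_{\mathcal B(pg')}.$$

To control the middle term, note that $L_\gamma H=-\mathcal Bp$, so that $\varepsilon[H]=M_p-I_{\mathcal Bp}$. Proposition 1.5(a) gives $\|\varepsilon[H]\|_T\le C$, whence $\mathbf E_\mu\sup_{t\le T/\varepsilon^2}p_t^2\le C/\varepsilon$. Applying (a) to the last term as well, we obtain

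$$\|I_p-M_g\|_T\le C\bigl(\varepsilon\gamma+\sqrt\varepsilon+\gamma^{-1}\bigr)\to0. \qquad ∎$$

## 4 Arbitrary Initial Conditions

We now know that $\Delta_T\to0$ in $\mathbf P_\mu$-probability for every $T$. Fix $T$ and put

$$r(x)=\mathbf E_x(1\wedge\Delta_T).$$

By dominated convergence, Theorem 1.1 follows if $r(x)\to0$ for every $x$. We prove this by showing that $X$ quickly reaches a point where $r$ is small.

For fixed $\varepsilon$ and $\gamma$, the function $r$ is continuous. Indeed, solutions of (1.3) driven by the same noise depend continuously on their starting point. The function $g$ is bounded and continuous outside a null set. By Girsanov's theorem $X_t$ has a density for $t>0$, so $X$ spends no time in that set.

The process $R$ is an additive functional. For a finite stopping time $\tau$, the strong Markov property therefore gives

$$\mathbf E\Bigl[1\wedge\sup_{t\le T}\bigl|R(\varepsilon^2\tau+t)-R(\varepsilon^2\tau)\bigr|\ \Big|\ \mathcal F_\tau\Bigr]=r(X_\tau). \tag{4.1}$$

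Fix $x$ and $\delta>0$, and consider the closed set $G=\{r\le\delta\}$, which depends on $\varepsilon$ and $\gamma$.

**Lemma 4.1.** *In both regimes there are finite stopping times $\tau$ such that $\mathbf P_x(X_\tau\in G)\to1$ and, in $\mathbf P_x$-probability,*

$$\varepsilon^2\tau\to0,\qquad \varepsilon\sup_{t\le\tau}\Bigl|\int_0^tp_s\,ds\Bigr|\to0. \tag{4.2}$$

*Proof in regime (S).* The idea is that $G$ contains paths that spiral down in energy, and a path that spirals up must cross one of them.

Choose $z_0>\max(H(x),E_0+1)$ and let $z_1=z_0+1$. Consider the two annuli $U_\pm=\{z_0\le H\le z_1,\ \pm p>0\}$. On $U_\pm$ the coordinate $\theta=\pm q$ increases along $X$ with speed at least $1/\gamma$. By a *descending arc* in $U_\pm$ we mean the projection to the cylinder of a continuous graph

$$z=a(\theta)\in[z_0,z_1],\quad \theta\in[c,d],\qquad\text{with } a(c)=z_1,\ a(d)=z_0 .$$

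*Step 1: eventually, $G$ contains a descending arc in each annulus.* Let $\rho$ be the hitting time of the closed set $\{r\ge\delta\}$. Applying (4.1) at $\rho\wedge\varepsilon^{-2}$ gives

$$\delta\,\mathbf P_\mu(\rho\le\varepsilon^{-2})\le\mathbf E_\mu(1\wedge2\Delta_{T+1})\to0 .$$

Thus the stationary process stays in $G$ up to time $\varepsilon^{-2}$ with probability tending to $1$. By Proposition 1.5(c), also with probability tending to $1$, it visits the sets

$$\{H>z_1,\ p>0\},\qquad\{H<z_0\},\qquad\{H>z_1,\ p<0\},\qquad\{H<z_0\}$$

during the four successive quarters of $[0,\varepsilon^{-2}]$. Take one path with both properties. Since $p$ cannot change sign while $H\ge z_0$, this path contains a descending arc in each annulus. We fix these two deterministic arcs.

*Step 2: the process started at $x$ climbs through an annulus and winds around it.* Let $\sigma$ be the first time at which $H=z_1$. A direct computation gives $L_\gamma e^{\beta H}=e^{\beta H}$, so Dynkin's formula yields

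$$\mathbf E_x\sigma\le e^{\beta(z_1-\min V)}. \tag{4.3}$$

Let $\sigma'$ be the last time before $\sigma$ at which $H=z_0$. Up to time $\sigma$, the coefficients of

$$dH=(\beta^{-1}-p_t^2)\,dt+\sqrt{2/\beta}\,p_t\,dW_t$$

are bounded uniformly in $\gamma$. By Kolmogorov's criterion, the processes $H(X_{t\wedge\sigma})$ are tight. Together with (4.3), this shows that $\mathbf P_x(\sigma-\sigma'\ge\gamma)\to1$. On this event, the path on $[\sigma',\sigma]$ lies in one of the annuli and is a continuous graph

$$z=b(\theta)\in[z_0,z_1],\quad\theta\in[c',d'],\qquad\text{with } b(c')=z_0,\ b(d')=z_1,\ d'-c'\ge1 .$$

*Step 3: the two graphs meet.* Take the descending arc in the same annulus, and shift $[c,d]$ by an integer so that $c\in[c',d']$. Then $a\ge b$ at $c$, and $a\le b$ at $d\wedge d'$. By the intermediate value theorem the graphs intersect.

Hence $X$ hits $G$ by time $\sigma$ with probability tending to $1$. Let $\tau$ be the minimum of $\sigma$ and the hitting time of $G$. Since $p$ is bounded up to time $\sigma$, (4.2) follows from (4.3). ∎

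*Proof in regime (L).* Take $\tau=\gamma^2$. Let $\mathbf P^0_x$ be the law of (1.3) with $V'$ replaced by $0$. Under $\mathbf P^0_x$, the vector $(q_\tau,p_\tau)\in\mathbb R^2$ is Gaussian. Its mean converges, and its covariance tends to $\operatorname{diag}(2/\beta,1/\beta)$. Its law therefore converges in total variation to a fixed law with a density.

Since $\mu(G^c)\le\delta^{-1}\int r\,d\mu\to0$, it follows that $\mathbf P^0_x(X_\tau\notin G)\to0$. The Girsanov density of $\mathbf P_x$ with respect to $\mathbf P_x^0$ on $[0,\gamma^2]$ has second moment at most $\exp(\beta\|V'\|_\infty^2/2)$. By the Cauchy–Schwarz inequality, $\mathbf P_x(X_\tau\notin G)\to0$.

Finally, by (1.3), the function $y(t)=\int_0^tp_s\,ds$ solves $\dot y+y=F$ with $y(0)=0$, where

$$F(t)=p_0-\gamma^{-1}\int_0^tV'(q_s)\,ds+\sqrt{2/\beta}\,W_t .$$

Hence $\sup_{t\le\tau}|y|\le\sup_{t\le\tau}|F|$, which has expectation $O(\gamma)$. As $\varepsilon\gamma\to0$, this gives (4.2). ∎

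*Proof of Theorem 1.1.* Since $g$ is bounded, (4.2) implies that $\Delta_{\varepsilon^2\tau}\to0$ in $\mathbf P_x$-probability. By (4.1) and Lemma 4.1,

$$r(x)\le\mathbf E_x(1\wedge\Delta_{\varepsilon^2\tau})+\mathbf E_x\,r(X_\tau)\le\delta+o(1).$$

Since $\delta$ was arbitrary, $r(x)\to0$. ∎

## 5 The Iterated Limits

In a metric space, an iterated limit equals the joint limit as soon as the joint limit and the inner limit exist. We apply this to the laws of our processes, with the Prokhorov metric. Corollary 1.2 thus only requires the existence of the inner limits, and by conditioning we may assume that the starting point $x$ is deterministic. We use the following published results.

1. For fixed $\gamma$, the process $\varepsilon q(t/\varepsilon^2)$ converges weakly to $\sqrt{2D_\gamma}\,W$ as $\varepsilon\to0$, where $D_\gamma$ does not depend on $x$ [HP04, Theorem 2.1 and the remarks after it].
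2. As $\gamma\to\infty$, the process $q(\gamma t)$ converges weakly to the solution of $dz=-V'(z)\,dt+\sqrt{2/\beta}\,dW$ with $z(0)=q(0)$ [Nel67, Theorem 10.1].
3. Let $V$ be generic, meaning that its critical points on $\mathbf T$ are nondegenerate and have distinct values. As $\gamma\to0$, the projection of $X$ onto the graph of connected components of level sets of $H$ converges weakly [FW99].

The first two results give the inner limits $\varepsilon\to0$ and $\gamma\to\infty$. The first also shows that the inner limit $\varepsilon\to0$ is $\sqrt{2\gamma D_\gamma}\,W$ in both parts of the corollary, which gives the statements on $\gamma D_\gamma$.

From the third result we use only that $Y_t=\operatorname{sgn}(p_t)\,(H(X_t)-E_0)^+$, a continuous function of the projection, converges weakly. Since $I_p(t)=\varepsilon y(t/\varepsilon^2)$ with $y(t)=\int_0^tp_s\,ds$, the next lemma completes the proof of Corollary 1.2.

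**Lemma 5.1.** *For every smooth periodic $V$, the processes $y$ are tight as $\gamma\to0$. If $Y$ converges weakly, then so does $y$.*

*Proof.* Constants may now depend on $x$. For a smooth function $\psi$,

$$L_\gamma\psi(H)=(\beta^{-1}-p^2)\,\psi'(H)+\beta^{-1}p^2\,\psi''(H).$$

The choice $\psi(z)=z$ gives $\mathbf E_xp_t^2\le C$ for $t\le T$, and hence tightness. A convex $\psi$ with $|\psi'|\le2\delta$ and with $\psi''\ge1$ on $[E_0-\delta,E_0+\delta]$ gives

$$\mathbf E_x\int_0^Tp_t^2\,\mathbf 1_{\{|H(X_t)-E_0|\le\delta\}}\,dt\le C\delta .$$

Take $\eta\in C_c^\infty(\mathbb R\setminus\{E_0\})$ with values in $[0,1]$ and equal to $1$ on $[\min V,1/\delta]\setminus(E_0-\delta,E_0+\delta)$. The two bounds and the Cauchy–Schwarz inequality show that

$$y_\eta(t)=\int_0^t\eta(H(X_s))\,p_s\,ds\qquad\text{satisfies}\qquad\mathbf E_x\sup_{t\le T}|y-y_\eta|\le C\sqrt\delta .$$

This is uniform in $\gamma$ and the Prokhorov metric is complete, so it suffices to prove that each $y_\eta$ converges weakly.

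Let $\bar p=\operatorname{sgn}(p)/S'(H)$ on $\{H>E_0\}$, and $\bar p=0$ elsewhere. Since $S'(z)=\int_0^1|p|^{-1}dq$, Lemma 2.1 gives $\eta(H)(p-\bar p)=\mathcal Au$ with $u\in C_c^\infty$. Now $\mathcal Au=\gamma(L_\gamma u+\mathcal B\partial_pu)$, so Itô's formula shows that $\sup_{t\le T}|\int_0^t\mathcal Au(X_s)\,ds|$ has expectation $O(\gamma)$. Finally, $\eta(H)\bar p$ is a continuous function of $Y$, so its time integral converges weakly. ∎

For non-generic $V$, the tightness in Lemma 5.1 provides subsequential inner limits as $\gamma\to0$. By Theorem 1.1, any choice of them converges to $\sqrt{2D^*}\,W$ as $\varepsilon\to0$.

## 6 Bounds Uniform in the Friction

*Proof of Proposition 1.5(a).* Let $t_*=T/\varepsilon^2$ and $f(q,p)=\int_0^ph(q,s)\,ds$. The stationary Langevin process is reversible up to the change $p\mapsto-p$ [LRS10, Section 2.2]. In other words, under $\mathbf P_\mu$ the process $\hat X_s=X_{t_*-s}$ is the stationary diffusion with generator $\hat L_\gamma=-\gamma^{-1}\mathcal A-\mathcal B\partial_p$. Therefore

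$$N_t=f(X_t)-f(X_0)-\int_0^tL_\gamma f(X_s)\,ds,\qquad \hat N_t=f(\hat X_t)-f(\hat X_0)-\int_0^t\hat L_\gamma f(\hat X_s)\,ds$$

are martingales in their respective filtrations, and

$$\mathbf E_\mu N_{t_*}^2=\mathbf E_\mu\hat N_{t_*}^2=2\beta^{-1}t_*\|h\|^2 .$$

In the following sum, both the boundary terms and the terms containing $\gamma^{-1}\mathcal A$ cancel:

$$N_t+\hat N_{t_*}-\hat N_{t_*-t}=2\int_0^t\mathcal Bh(X_s)\,ds .$$

Multiply by $\varepsilon$ and apply Doob's inequality to $N$ and $\hat N$. ∎

*Proof of Proposition 1.5(b).* Since $\mathcal Au=\gamma(L_\gamma u+\mathcal B\partial_pu)$, formula (1.4) gives

$$I_{\mathcal Au}=\gamma\bigl(\varepsilon[u]-M_{\partial_pu}+I_{\mathcal B\partial_pu}\bigr).$$

By (a), the expression in parentheses has norm at most $2\|u\|_\infty+C\|\partial_pu\|$. ∎

*Proof of Proposition 1.5(c).* Stationarity gives $\|\varepsilon I_f\|_T\le T\|f\|$. Hence the functions $f$ for which $\|\varepsilon I_f\|_T\to0$ form a closed subspace $\mathcal N$ of $L^2(\mu)$. In both regimes $\varepsilon\to0$ and $\varepsilon\gamma\to0$. By (a) and (b), $\mathcal N$ therefore contains $\mathcal Bh$ and $\mathcal Au$ for all $h,u\in C_c^\infty$.

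Let $f$ be orthogonal to $\mathcal N$. We have

$$e^{-\beta H}\mathcal Bh=-\beta^{-1}\partial_p(e^{-\beta H}h),\qquad e^{-\beta H}\mathcal Au=\mathcal A(e^{-\beta H}u),$$

so $\partial_pf=0$ and $\mathcal Af=0$ in the sense of distributions. Thus $f$ depends only on $q$ and $p\,\partial_qf=0$, which means that $f$ is constant. It follows that $\mathcal N$ contains every function of mean zero. Since $\varepsilon I_1(t)=t$, this proves (c). ∎

## References

[BFLS22] É. Bernard, M. Fathi, A. Levitt and G. Stoltz. Hypocoercivity with Schur complements. *Ann. H. Lebesgue* 5 (2022), 523–557.

[DMS15] J. Dolbeault, C. Mouhot and C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. *Trans. Amer. Math. Soc.* 367 (2015), 3807–3828.

[EK86] S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.

[FP94] A. Fannjiang and G. Papanicolaou. Convection enhanced diffusion for periodic flows. *SIAM J. Appl. Math.* 54 (1994), 333–408.

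[FW99] M. Freidlin and M. Weber. A remark on random perturbations of the nonlinear pendulum. *Ann. Appl. Probab.* 9 (1999), 611–628.

[HP04] M. Hairer and G. A. Pavliotis. Periodic homogenization for hypoelliptic diffusions. *J. Stat. Phys.* 117 (2004), 261–279. Numbering refers to arXiv:math-ph/0403003.

[HP08] M. Hairer and G. A. Pavliotis. From ballistic to diffusive behavior in periodic potentials. *J. Stat. Phys.* 131 (2008), 175–202. Statements and numbering refer to arXiv:0707.2352.

[KLO12] T. Komorowski, C. Landim and S. Olla. *Fluctuations in Markov Processes*. Springer, 2012.

[KV86] C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* 104 (1986), 1–19.

[LLO17] F. Legoll, T. Lelièvre and S. Olla. Pathwise estimates for an effective dynamics. *Stochastic Process. Appl.* 127 (2017), 2841–2863.

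[LRS10] T. Lelièvre, M. Rousset and G. Stoltz. *Free Energy Computations: A Mathematical Perspective*. Imperial College Press, 2010.

[LZ88] T. J. Lyons and W. A. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158 (1988), 249–271.

[Nel67] E. Nelson. *Dynamical Theories of Brownian Motion*. Princeton University Press, 1967.

[Pep17] B. Pepin. Towards a quantitative averaging principle for stochastic differential equations. arXiv:1709.05240.

[PSV23] G. A. Pavliotis, G. Stoltz and U. Vaes. Mobility estimation for Langevin dynamics using control variates. *Multiscale Model. Simul.* 21 (2023). arXiv:2206.09781.

[PV08] G. A. Pavliotis and A. Vogiannou. Diffusive transport in periodic potentials: underdamped dynamics. arXiv:0805.0112.

[Ris84] H. Risken. *The Fokker–Planck Equation*. Springer, 1984.

[Wu99] L. Wu. Forward-backward martingale decomposition and compactness results for additive functionals of stationary ergodic Markov processes. *Ann. Inst. H. Poincaré Probab. Statist.* 35 (1999), 121–141.
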